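\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Galois objects and the antipode of twisted function algebras}
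\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the square of the antipode is locally unipotent on every Drinfeld cotwist $k[G]^\chi$ of the function algebra of an affine group scheme $G$, over any field $k$. In characteristic zero this was conjectured by Etingof and Gelaki. We show further that if $G$ is of finite type then $k[G]^\chi$ and the associated Galois object are noetherian, as is the one-sided cotwist of any finitely generated commutative $G$-algebra. We view $k[G]^\chi$ as the Ehresmann-Schauenburg Hopf algebra of the Galois object and compare its antipode with the flip map. Over a finite field, Frobenius twists force the difference between the two to be unipotent, and force the Galois object to come from a finite subgroup scheme. Tilting modules then allow us to pass to any field. We illustrate the results with bilinear forms and involutive solutions of the Yang-Baxter equation.
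\end{abstract}

\maketitle

\section{Introduction}

A Galois object for a Hopf algebra $H$ is a quantum principal bundle over a point, that is, a nonzero comodule algebra $P$ for which the canonical map $P\ot P\to P\ot H$ is bijective. When $H=k[G]$ is the algebra of functions on an affine group scheme, a commutative $P$ is just a $G$-torsor, while noncommutative examples include Weyl algebras and quantum tori. The cleft Galois objects are given by Drinfeld cotwists or Hopf 2-cocycles $\chi$, and each comes with a second Hopf algebra, the `twisted function algebra' $k[G]^\chi$. Etingof and Gelaki \cite{EG} showed that, over an algebraically closed field of characteristic zero, these account for all cotriangular Hopf algebras in which the squared antipode $S^2$ has trace $\dim C$ on each finite-dimensional subcoalgebra $C$. They found examples with $S^2\ne\id$ and conjectured that $S^2$ is unipotent on every twisted function algebra, which they proved in many special cases by means of Etingof-Kazhdan quantisation. We know of no earlier proof in general. Our main result, Theorem~\ref{thm:unip}, proves the conjecture for every $G$ and every $\chi$, and over a field of any characteristic.

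A second problem concerns the ring theory of these algebras. Gelaki showed that $P$ and $k[G]^\chi$ are noetherian when $G$ is a connected nilpotent group over $\mathbb{C}$ \cite{G1,G2}, and raised in \cite{G1} the question of the ring-theoretic structure of $P$ for other groups. Those results rest on an explicit description of the cotwists, which is not available in general; see \cite{G3} for recent work on certain reductive groups. In Theorem~\ref{thm:noeth} and Corollary~\ref{cor:noeth} we prove the noetherian property for all $G$ of finite type, and for all one-sided cotwists of finitely generated commutative $G$-algebras. We do not classify the cotwists, and neither proof needs a classification.

Our setting, in Section~\ref{sec2}, is close to that of Han and Majid \cite{HM}. They study a Hopf-Galois extension through its Ehresmann-Schauenburg Hopf algebroid $(P\ot P)^{\mathrm{co}H}$, where a cocycle of associative type becomes a cotwist, and they observe that a braiding on $H$-comodules supplies an antipode in a weak sense \cite[Thm.~4.4, Prop.~4.6]{HM}. For a Galois object, $(P\ot P)^{\mathrm{co}H}$ is the Hopf algebra of Schauenburg \cite{Sch}, and for $H=k[G]$ the braiding is the ordinary flip. We find that the flip differs from the true antipode by the character $x\ot y\mapsto yx$. This is a form of the Drinfeld functional of a cotriangular Hopf algebra \cite{Ma}, and the conjecture comes down to showing that it acts unipotently. Its trace on every representation is known, but traces alone do not determine eigenvalues.

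Section~\ref{sec3} treats the special case of a finite field. Here a representation has infinitely many Frobenius twists, all of the same dimension, whereas the associated data can take only finitely many values. We use this once with Brauer characters to obtain unipotence, and once with the action of $(P\ot P)^{\mathrm{co}H}$ on $P$ to produce central elements. The latter are a noncommutative version of Lang's map \cite{Lang}. As a by-product, Theorem~\ref{thm:support} shows that a cotwist over a finite field is always supported on a finite subgroup scheme.

Section~\ref{sec4} contains the results over a general field. Reduction modulo a prime has been used to prove the noetherian property in \cite{ATV,ASZ} and to study Hopf actions in \cite{CEW}. The difficulty in our case is that a cotwist consists of infinitely many scalars, so it need not have any reduction. We instead reduce its fibre functor on tilting modules, where finitely many scalars suffice, and extend the result to all representations with the help of Steinberg modules, a device taken from the theory of abelian envelopes \cite{CEH}. We end in Section~\ref{sec5} with examples, which also show that our hypotheses cannot be dropped.

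\section{Galois objects and the flip}\label{sec2}

We first fix notation and recall the standard theory, and then compare the two antipodes. In this section $k$ is any field.

\subsection{Basic preliminaries}

Let $G$ be an affine group scheme over $k$ and $H=k[G]$. Representations of $G$ are right $H$-comodules, with coaction $\Delta_R x=x_{(0)}\ot x_{(1)}$ and invariants $X^G$. We write $\Rep G$ for the category of finite-dimensional ones and $\cf(X)\subseteq H$ for the span of the matrix coefficients of $X$. If $\cf(X)\subseteq\cf(Y)$ then $X$ is a subquotient of a finite direct sum of copies of $Y$. In particular, if $G\subseteq SL_n$ is a closed subgroup scheme with defining representation $V$, then every object of $\Rep G$ is a subquotient of a direct sum of tensor powers of $V$.

A \emph{Galois object} for $G$ is a nonzero right $H$-comodule algebra $P$ such that $\can(x\ot y)=xy_{(0)}\ot y_{(1)}$ is a bijection $P\ot P\to P\ot H$. Then $P^G=k$, and the translation map $\tau(h)=h^{<1>}\ot h^{<2>}=\can^{-1}(1\ot h)$ obeys $h^{<1>}h^{<2>}=\epsilon(h)1$.

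By a \emph{fibre functor} we mean an exact faithful $k$-linear monoidal functor from $\Rep G$ to finite-dimensional vector spaces. It is not required to respect the symmetry. By Ulbrich's theorem \cite{Ul,Sch}, each Galois object gives a fibre functor
\[
F(X)=(X\ot P)^G,\qquad F(X)\ot F(Y)\cong F(X\ot Y),
\]
with monoidal structure given by the product of $P$, and every fibre functor is of this form up to monoidal isomorphism. The same formula defines an exact functor on all comodules. It takes a comodule algebra $A$ to a subalgebra $F(A)\subseteq A\ot P$, and $F(H)\cong P$.

\begin{defi}
We say that $F$, or $P$, is \emph{dimension preserving} if $\dim F(X)=\dim X$ for all $X\in\Rep G$.
\end{defi}

A cotwist is a normalised convolution-invertible map $\chi:H\ot H\to k$ such that
\[
\chi(g_{(1)},f_{(1)})\chi(h,g_{(2)}f_{(2)})=\chi(h_{(1)},g_{(1)})\chi(h_{(2)}g_{(2)},f).
\]
It gives a \emph{cleft} Galois object ${}_\chi H$ and a Hopf algebra $H^\chi$, both built on $H$, with respective products
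\[
\chi(h_{(1)},g_{(1)})h_{(2)}g_{(2)},\qquad \chi(h_{(1)},g_{(1)})h_{(2)}g_{(2)}\chi^{-1}(h_{(3)},g_{(3)}).
\]
Since ${}_\chi H=H$ as a comodule, cleft Galois objects are dimension preserving. One can also use $\chi^{-1}$ to put a new monoidal structure on the forgetful functor. The result is a dimension preserving fibre functor which sends a comodule algebra $A$ to its one-sided cotwist $A_\chi$, with product $a_{(0)}b_{(0)}\chi^{-1}(a_{(1)},b_{(1)})$.

Finally, the \emph{Ehresmann-Schauenburg Hopf algebra} of $P$ is $L=(P\ot P)^G$, where sums of tensors are understood, with
\begin{gather*}
(x\ot y)(x'\ot y')=xx'\ot y'y,\\
\Delta(x\ot y)=x_{(0)}\ot\tau(x_{(1)})\ot y,\qquad \epsilon(x\ot y)=xy.
\end{gather*}
If $P={}_\chi H$ then $L\cong H^\chi$ as Hopf algebras; see \cite{Sch} or \cite[Sec.~5.1]{HM}. From now on, $S$ denotes the antipode of $L$.

\subsection{The flip and the antipode}

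As $H$ is commutative, the flip $\Psi(x\ot y)=y\ot x$ preserves $L$. This is the weak antipode of \cite[Prop.~4.6]{HM} for the trivial coquasitriangular structure on $H$.

\begin{lem}\label{lem:flip}
The map $u=\epsilon\circ\Psi$, that is $u(x\ot y)=yx$, is a character of $L$. For all $h\in L$,
\[
\Psi(h)=u(h_{(1)})S(h_{(2)}),\qquad S^2(h)=u^{-1}(h_{(1)})h_{(2)}u(h_{(3)}),
\]
where $u^{-1}=u\circ S$.
\end{lem}

\begin{proof}
Since $yx$ is a scalar, $u(xx'\ot y'y)=y'(yx)x'=u(x\ot y)u(x'\ot y')$. Next, for $h=x\ot y$,
\[
\Psi(h_{(1)})h_{(2)}=(x_{(1)}{}^{<1>}\ot x_{(0)})(x_{(1)}{}^{<2>}\ot y)=x_{(1)}{}^{<1>}x_{(1)}{}^{<2>}\ot yx_{(0)}=u(h)1.
\]
Convolution with $S$ gives the first formula. Applying it twice gives
\[
h=\Psi^2(h)=u(h_{(1)})S^2(h_{(2)})u^{-1}(h_{(3)}),
\]
which is equivalent to the second.
\end{proof}

We will need this in terms of matrices. Let $X\in\Rep G$ have basis $e_\alpha$ and dual basis $e^\alpha$. The two evaluation maps $X\ot X^*\to k$ and $X^*\ot X\to k$ are sent by $F$ to perfect pairings
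\[
\langle\ ,\ \rangle:F(X)\ot F(X^*)\to k,\qquad \langle\ ,\ \rangle':F(X^*)\ot F(X)\to k .
\]
Choose bases $v_i=\sum_\alpha e_\alpha\ot\phi_{i\alpha}$ of $F(X)$ and $w_j=\sum_\alpha e^\alpha\ot\bar\phi_{\alpha j}$ of $F(X^*)$ with $\langle v_i,w_j\rangle=\delta_{ij}$. Then $F$ sends the coevaluation $\sum e^\alpha\ot e_\alpha$ to $\sum w_j\ot v_j$. These two facts say that
\begin{equation}\label{eq:inverse}
\sum_\alpha\phi_{i\alpha}\bar\phi_{\alpha j}=\delta_{ij},\qquad \sum_j\bar\phi_{\alpha j}\phi_{j\beta}=\delta_{\alpha\beta}.
\end{equation}
Thus $\Phi_X=(\phi_{i\alpha})$ is an invertible matrix over $P$, and it is square when $P$ is dimension preserving. Put
\[
t_{ij}=\sum_\alpha\phi_{i\alpha}\ot\bar\phi_{\alpha j}\in L .
\]
These elements span $L$ as $X$ varies. Indeed, any $h\in L$ lies in $Y\ot P$ for a finite-dimensional subcomodule $Y\subseteq P$, and $h$ is the contraction of the inclusion map, viewed in $F(Y^*)$, with $h\in F(Y)$.

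If $\gamma$ is the matrix of coefficients of $X^*$ then $\Delta_R\phi_{i\alpha}=\sum_\beta\phi_{i\beta}\ot\gamma_{\beta\alpha}$. By (\ref{eq:inverse}) we have $\tau(\gamma_{\beta\alpha})=\sum_l\bar\phi_{\beta l}\ot\phi_{l\alpha}$, and hence $\Delta t_{ij}=\sum_l t_{il}\ot t_{lj}$ and $\epsilon(t_{ij})=\delta_{ij}$. We define a linear automorphism $U_X$ of $F(X)$ by
\[
U_Xv_i=\sum_j u(t_{ij})v_j .
\]

\begin{lem}\label{lem:U}
For all $X,Y\in \Rep G$:
\begin{itemize}
\item[(1)] $\langle U_Xv,w\rangle=\langle w,v\rangle'$ for all $v\in F(X)$ and $w\in F(X^*)$. In particular, $U_X$ depends only on the monoidal functor $F$.
\item[(2)] $U_X$ is natural in $X$, and $U_{X\ot Y}=U_X\ot U_Y$.
\item[(3)] $\tr U_X=\dim X$ in $k$.
\item[(4)] $S^2(t)=u(t)^{-1}\,t\,u(t)$ as matrices, where $t=(t_{ij})$.
\end{itemize}
\end{lem}

\begin{proof}
For (1), both sides equal $\sum_\alpha\bar\phi_{\alpha j}\phi_{i\alpha}$ when $v=v_i$ and $w=w_j$. Naturality follows, since for any morphism $f$ the maps $F(f)$ and $F(f^*)$ are adjoint under both pairings. In the product basis, $X\ot Y$ has matrix $\phi_{i\alpha}\phi'_{l\beta}$ with inverse $\bar\phi'_{\beta m}\bar\phi_{\alpha j}$, where primes refer to $Y$. Its elements of $L$ are therefore $t_{ij}t'_{lm}$, and the rest of (2) holds because $u$ is a character. For (3), we have $\tr U_X=\sum_{\alpha,i}\bar\phi_{\alpha i}\phi_{i\alpha}=\dim X$ by (\ref{eq:inverse}). Part (4) is Lemma~\ref{lem:flip}.
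\end{proof}

\section{Antipode and centre over a finite field}\label{sec3}

Throughout this section, $k$ is a finite field of characteristic $p$ and $P$ is a dimension preserving Galois object for a closed subgroup scheme $G\subseteq SL_n$, where $n\geq 2$.

\subsection{Preliminaries on Frobenius twists}

Let $V$ be the defining representation, with basis $e_1,\dots,e_n$. Its Frobenius twist $V^{(r)}$ is the subrepresentation of $\Sym^{p^r}V$ spanned by the $e_i^{p^r}$. The matrix coefficients of $V^{(r)}$ are the $p^r$-th powers of those of $V$. The fact that we will use repeatedly is that
\begin{equation}\label{eq:dim}
\dim F(V^{(r)})=n\qquad\text{for all }r\geq 0.
\end{equation}

We also recall \cite{Jan} that, over any field, the formal character $\ch$ identifies the Grothendieck ring of $\Rep SL_n$ with the ring of symmetric polynomials in $z_1,\dots,z_n$ over $\Z$, modulo $z_1\cdots z_n=1$. This ring is generated by the classes of the $\wedge^aV$, whose characters are the elementary symmetric polynomials $\sigma_a$. The character of $\wedge^a(V^{(r)})$ is $\sigma_a(z_1^{p^r},\dots,z_n^{p^r})$.

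\subsection{Unipotence}

We identify $\bar k$ with the residue field of $\overline{\Q}_p$ and write $[\lambda]$ for the Teichm\"uller lift of $\lambda\in\bar k^\times$, which is the unique root of unity of order prime to $p$ that reduces to $\lambda$. Note that a sum of $n$ roots of unity in $\overline{\Q}_p$ equals $n$ only if they all equal $1$, as one sees by embedding a cyclotomic field in $\mathbb{C}$.

\begin{prop}\label{prop:unipfin}
If $G=SL_n$ then $U_V$ is unipotent.
\end{prop}

\begin{proof}
Let $N$ be the order of the subgroup of $\bar k^\times$ generated by the eigenvalues of $U_V$. Then $N$ is prime to $p$, and we have to show that $N=1$. By Lemma~\ref{lem:U}(2) and exactness of $F$, the eigenvalues of every $U_X$ are $N$-th roots of unity. For $m\geq 0$, put
\[
\beta_m(X)=\sum_\lambda[\lambda]^m,
\]
where $\lambda$ runs over the eigenvalues of $U_X$ with algebraic multiplicity. By the same lemma, $\beta_m$ is a ring homomorphism from the Grothendieck ring to $\overline{\Q}_p$. Let $g_m=(g_{m,1},\dots,g_{m,n})$ be the list of roots of
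\begin{equation}\label{eq:poly}
\sum_{a=0}^n(-1)^a\beta_m(\wedge^aV)z^{n-a}.
\end{equation}
These are integral over $\Z_p$ and have product $1$. Moreover
\begin{equation}\label{eq:beta}
\beta_m(X)=(\ch X)(g_m)\qquad\text{for all }X\in\Rep SL_n,
\end{equation}
since the two sides agree on the generators $\wedge^aV$.

We first show that $U_{V^{(r)}}$ is unipotent for some $r$. By Lemma~\ref{lem:U}(3), $\beta_1(\wedge^aV)$ reduces to $\binom na$ in $\bar k$. So for $m=1$ the polynomial (\ref{eq:poly}) reduces to $(z-1)^n$, and $|g_{1,i}-1|<1$ for each $i$. It follows that $g_{1,i}^{p^r}\to1$ in the $p$-adic topology as $r\to\infty$, and hence
\[
\beta_1(V^{(r)})=\sum_i g_{1,i}^{p^r}\longrightarrow n .
\]
On the other hand, by (\ref{eq:dim}), $\beta_1(V^{(r)})$ is a sum of exactly $n$ roots of unity of order dividing $N$. It therefore takes only finitely many values, and so equals $n$ for all large $r$. We fix such an $r$. Then all eigenvalues of $U_{V^{(r)}}$ are $1$.

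Next, $\wedge^a(V^{(r)})$ is a quotient of a tensor power of $V^{(r)}$, so $U$ is unipotent on it as well. By (\ref{eq:beta}), $\sigma_a(g_{m,1}^{p^r},\dots,g_{m,n}^{p^r})=\binom na$ for all $a$ and $m$. Hence
\begin{equation}\label{eq:ppower}
g_{m,i}^{p^r}=1\qquad\text{for all }m,i.
\end{equation}

Finally, consider the truncated symmetric algebra $T=\Sym V/(V^{(r)})$. This is a representation of dimension $p^{rn}$ with
\[
\ch T=\prod_{i=1}^n(1+z_i+\cdots+z_i^{p^r-1}).
\]
If $0<m<N$ then $U_V^m$ is not unipotent, so $\beta_m(V)\neq n$ and some $g_{m,i}\neq1$. By (\ref{eq:beta}) and (\ref{eq:ppower}), we then have $\beta_m(T)=0$. The multiplicity of the eigenvalue $1$ of $U_T$ is therefore
\[
\frac1N\sum_{m=0}^{N-1}\beta_m(T)=\frac{p^{rn}}{N}.
\]
This is an integer and $N$ is prime to $p$, so $N=1$.
\end{proof}

\subsection{The centre of the Galois object}

We return to a general $G\subseteq SL_n$. For $X\in\Rep G$, let $P(X)\subseteq P$ be the span of the entries of $\Phi_X$. Equivalently, it is the sum of the images of all comodule maps $X^*\to P$. These finite-dimensional spaces exhaust $P$, and each is preserved by every comodule endomorphism of $P$. As $F$ is monoidal, $P(X\ot Y)=P(X)P(Y)$. As $F$ is exact, $P(X)\subseteq P(Y)$ whenever $X$ is a subquotient of a direct sum of copies of $Y$. Hence
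\[
P=\sum_{d\geq0}P_d,\qquad P_d=P(V^{\ot d})=P(V)^d .
\]

\begin{prop}\label{prop:centre}
$P$ is a finite module over a finitely generated $G$-stable central subalgebra $C$.
\end{prop}

\begin{proof}
The algebra $L$ acts on $P$ by $(x\ot y)\triangleright z=xzy$. Since $x\ot y$ is invariant and $H$ is commutative, it acts by comodule endomorphisms and so preserves $P(V)$. Let $\Phi_r=\Phi_{V^{(r)}}$, which is an $n\times n$ matrix by (\ref{eq:dim}), and consider the algebra maps
\[
c_r:P\to M_n(P),\qquad c_r(z)=\Phi_r\,z\,\Phi_r^{-1}.
\]
The entries of $c_r(z)$ are the $t_{ij}\triangleright z$, for the elements $t_{ij}$ associated with $V^{(r)}$. Thus $c_r$ maps the finite set $P(V)$ into the finite set $M_n(P(V))$, and it is determined by this restriction. So $c_r=c_s$ for some $r<s$. This says that the entries of
\[
\Omega=\Phi_r^{-1}\Phi_s
\]
commute with every $z\in P$. They span a subcomodule, since the coaction sends $\Omega$ to $\gamma_r^{-1}\Omega\gamma_s$, where $\gamma_r$ is the matrix of coefficients of $(V^{(r)})^*$. Let $C$ be the subalgebra that they generate. From $\Phi_s=\Phi_r\Omega$ we obtain
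\[
P(V^{(s)})\subseteq P(V^{(r)})C\subseteq P_{p^r}C .
\]

Now let $d>n^2(p^s-1)$. A monomial of degree $d$ in the $n^2$ matrix coefficients of $V$ contains one of them at least $p^s$ times. Hence $\cf(V^{\ot d})\subseteq\cf(V^{\ot(d-p^s)}\ot V^{(s)})$, and so
\[
P_d\subseteq P_{d-p^s}P(V^{(s)})\subseteq P_{d-p^s+p^r}C .
\]
By induction on $d$, the $P_d$ with $d\leq n^2(p^s-1)$ generate $P$ as a $C$-module.
\end{proof}

\begin{cor}\label{cor:finite}
If $G=SL_n$ then $F(\Sym V)$ is a finite module over a finitely generated central subalgebra.
\end{cor}

\begin{proof}
By the theorems of Nagata and Haboush \cite{Nag,Hab}, the invariants of a reductive group in a finitely generated commutative algebra $B$ are finitely generated. Applying this to the square-zero extension $B\oplus M$ shows that $M^G$ is finite over $B^G$ for any finite equivariant $B$-module $M$. We take $B=\Sym V\ot C$ and $M=\Sym V\ot P$.
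\end{proof}

The proposition also determines where the cotwist is supported. The passage from the centre to a subgroup is in the spirit of \cite[Thm.~3.1]{G1}, and the new point is that the subgroup is finite.

\begin{thm}\label{thm:support}
After extension of scalars to $\bar k$, the functor $F$ is the composite of restriction to a finite subgroup scheme $K\subseteq G$ with a fibre functor on $\Rep K$.
\end{thm}

\begin{proof}
We work over $\bar k$. Any $G$-stable right ideal $I$ of a Galois object satisfies $I=I^GP$ by the structure theorem for Hopf modules, so it is $0$ or $P$. A proper ideal of $C$ generates a proper ideal of $P$, because $P$ is a faithful finite $C$-module. Hence $C$ has no $G$-stable ideals other than $0$ and $C$.

Let $\mathfrak n$ be a maximal ideal of $C$, with stabiliser $K$. The orbit map $G/K\to\Spec C$ is an immersion \cite[III, \S3]{DG}. Its image is schematically dense by what we have just shown, and is therefore open. Any two orbits then meet, so $\Spec C=G/K$. Taking the fibre at $\mathfrak n$ identifies equivariant $C$-modules with representations of $K$. Thus $\bar P=P/\mathfrak nP$ is a nonzero finite-dimensional $K$-algebra with
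\[
(X\ot P)^G\cong(X\ot\bar P)^K,
\]
compatibly with products. In particular, $\bar P^K=\bar k$. The canonical map $\bar P\ot\bar P\to\bar P\ot\bar k[K]$ is surjective because that of $P$ is, so $K$ is finite. For a finite-dimensional Hopf algebra, surjectivity of the canonical map implies the Galois property \cite{KT}. Hence $\bar P$ is a Galois object for $K$.
\end{proof}

\section{Results over a general field}\label{sec4}

We now show that every dimension preserving fibre functor on $\Rep SL_n$ can be specialised to finite fields, and use this to prove our main results.

\subsection{Preliminaries on tilting modules}

Let $n\geq2$. For a field $\kappa$, let $\CW_\kappa$ be the strict monoidal category whose objects are the words $\wedge^{a_1}V\ot\cdots\ot\wedge^{a_l}V$, with $l\geq0$ and $1\leq a_i\leq n$, and whose morphisms are the $SL_n$-maps over $\kappa$. By the \emph{elementary morphisms} we mean the products and coproducts of the exterior algebra,
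\[
\wedge^aV\ot\wedge^bV\to\wedge^{a+b}V,\qquad \wedge^{a+b}V\to\wedge^aV\ot\wedge^bV\qquad(a+b\leq n),
\]
together with the flips of two exterior powers and the standard isomorphism $\wedge^nV\cong\kappa$ and its inverse. There are finitely many of these, and all are defined over $\Z$.

A representation is \emph{tilting} if it and its dual have good filtrations. We write $\CT_\kappa$ for the category of tilting modules of $SL_n$ and use the following known facts, for which our general reference is \cite[Part~II, Chaps.~4 and E]{Jan}.

\begin{itemize}
\item[(T1)] The tilting modules are the direct summands of finite direct sums of objects of $\CW_\kappa$. The dimension of the space of morphisms between two objects of $\CW_\kappa$ is determined by their characters, and so is independent of $\kappa$.

\item[(T2)] The morphisms of $\CW_\kappa$ are generated by the elementary ones under composition, tensor products and linear combinations. For $GL_n$, this is skew Howe duality in arbitrary characteristic \cite{Don}, expressed in \cite{BEEO} as fullness of the functor from the category of webs. An $SL_n$-map between two words becomes a $GL_n$-map after copies of $\wedge^nV$ are appended to one of them, which gives the stated version.

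\item[(T3)] The natural monoidal functor $K^b(\CT_\kappa)\to D^b(\Rep SL_n)$ is an equivalence. This holds because tilting modules have no higher extensions between them and generate the derived category, cf.~\cite[Sec.~1.5]{BBM}.

\item[(T4)] If $\kappa$ has characteristic $p>0$ and $X\in\Rep SL_n$, then $X\ot\mathrm{St}_r$ is tilting for large $r$. Here $\mathrm{St}_r$ is the Steinberg module of highest weight $(p^r-1)\rho$, which is self-dual and tilting. Indeed, for large $r$ the sum of $(p^r-1)\rho$ with any weight of $X$ is dominant. The tensor identity and Kempf's vanishing theorem then give a good filtration of $X\ot\mathrm{St}_r$, and the same applies to $X^*$.
\end{itemize}

Let $\CW_\Z$ have the same objects, taken over $\Z$, with the morphisms generated over $\Z$ by the elementary ones. Its morphism groups are free of finite rank. The map
\begin{equation}\label{eq:basechange}
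\Hom_{\CW_\Z}(X,Y)\ot_\Z\kappa\to\Hom_{\CW_\kappa}(X,Y)
\end{equation}
is surjective by (T2), and it is injective for $\kappa=\Q$. By (T1), it is then bijective for every $\kappa$.

\subsection{Specialisation of fibre functors}

\begin{lem}\label{lem:extend} \textup{(cf.~\cite{CEH})}
Let $\kappa$ have positive characteristic, and let $E$ be a $\kappa$-linear monoidal functor from $\CW_\kappa$ to vector spaces such that $\dim E(\wedge^aV)=\binom na$ for all $a$. Then $E$ extends to a dimension preserving fibre functor on $\Rep SL_n$.
\end{lem}

\begin{proof}
By (T1), $E$ extends to a monoidal functor on $\CT_\kappa$. We apply it termwise to bounded complexes and take cohomology. By (T3) and the K\"unneth formula, this gives a monoidal functor $E^\bullet$ from $\Rep SL_n$ to finite-dimensional graded vector spaces. It takes short exact sequences to long exact sequences, and on tilting modules it agrees with $E$, placed in degree $0$.

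The Euler characteristic of $E^\bullet(X)$ defines a ring homomorphism on the Grothendieck ring. It equals $\dim X$ for the generators $\wedge^aV$, and hence for all $X$. In particular, $E(\mathrm{St}_r)\neq0$. Given $X$, choose $r$ as in (T4). Then
\[
E^\bullet(X)\ot E(\mathrm{St}_r)\cong E(X\ot\mathrm{St}_r)
\]
is concentrated in degree $0$, and so $E^\bullet(X)$ is too. Thus $E^0$ is monoidal, exact and dimension preserving, and therefore also faithful.
\end{proof}

Now let $k$ be any field and $F$ a dimension preserving fibre functor on $\Rep SL_n$ over $k$. Choose a basis of each $F(\wedge^aV)$, and use the monoidal structure to give $F$ of each word the product basis. Then every morphism $f$ of $\CW_\Z$ has a matrix $F(f)$ over $k$.

\begin{prop}\label{prop:special}
There is a finitely generated subring $D\subseteq k$ containing the entries of all the matrices $F(f)$. For each maximal ideal $\fm$ of $D$, the field $D/\fm$ is finite, and there is a dimension preserving fibre functor $F_\fm$ on $\Rep SL_n$ over $D/\fm$ such that, in suitable product bases,
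\[
F_\fm(f)=F(f)\bmod\fm\qquad\text{for all morphisms $f$ of }\CW_\Z .
\]
Moreover, the intersection of all such $\fm$ is zero.
\end{prop}

\begin{proof}
Let $D$ be generated by the entries of the matrices of the elementary morphisms. Composition and tensor product of morphisms correspond to ordinary and Kronecker products of matrices, so all $F(f)$ have entries in $D$. A finitely generated domain over $\Z$ has finite residue fields at its maximal ideals and has zero Jacobson radical. Reducing the matrices modulo $\fm$ gives an additive monoidal functor on $\CW_\Z$. As (\ref{eq:basechange}) is bijective, this defines a linear monoidal functor on $\CW_{D/\fm}$, to which we apply Lemma~\ref{lem:extend}.
\end{proof}

By Ulbrich's theorem, each $F_\fm$ comes from a Galois object, so the results of Section~\ref{sec3} apply to it.

\subsection{The antipode of a twisted function algebra}

We can now prove the conjecture of \cite{EG}.

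\begin{thm}\label{thm:unip}
Let $G$ be an affine group scheme over a field $k$ and $P$ a dimension preserving Galois object. Then $U_X$ is unipotent for every $X\in\Rep G$, and every element of $L=(P\ot P)^G$ is annihilated by a power of $S^2-\id$. In particular, $S^2$ is locally unipotent on $k[G]^\chi$ for every cotwist $\chi$.
\end{thm}

\begin{proof}
Let $X\neq0$, and put $V=X\oplus(\det X)^*$ and $n=\dim V$. The action on $V$ is given by a homomorphism $G\to SL_n$. Composing $F$ with pullback along it gives a dimension preserving fibre functor on $\Rep SL_n$, which has the same $U_V$ by Lemma~\ref{lem:U}(1). Since $U_X$ is a direct summand of $U_V$, we may assume that $G=SL_n$ and prove that $U_V$ is unipotent.

Identify $V^*$ with $\wedge^{n-1}V$ by the wedge product. Both evaluation maps, and the corresponding coevaluations, are then composites of elementary morphisms up to sign. So the pairings $\langle\ ,\ \rangle$ and $\langle\ ,\ \rangle'$ for $V$ have matrices in $GL_n(D)$, with $D$ as in Proposition~\ref{prop:special}, and these reduce to the pairings for $F_\fm$. By Lemma~\ref{lem:U}(1), the matrix of $U_V$ has entries in $D$ and reduces modulo $\fm$ to the matrix of $U_V$ for $F_\fm$. Proposition~\ref{prop:unipfin} now shows that the entries of $(U_V-1)^n$ lie in every maximal ideal of $D$. Hence $(U_V-1)^n=0$.

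Returning to the original $G$, Lemma~\ref{lem:U}(4) says that $S^2$ acts on the matrix $(t_{ij})$ associated with any $X$ by conjugation with a unipotent scalar matrix. So $S^2$ is unipotent on the span of the $t_{ij}$, and these spaces span $L$. The last statement is the case $P={}_\chi k[G]$.
\end{proof}

\begin{rem}
In characteristic zero, it follows that the antipode of $k[G]^\chi$ is either involutive or of infinite order. In characteristic $p$, if $G$ is of finite type then the order of $S^2$ is a power of $p$. Indeed, we can take $G\subseteq SL_n$, and then $U_V^{p^r}=1$ implies $U_X^{p^r}=1$ for all $X$.
\end{rem}

\subsection{The noetherian property}

\begin{thm}\label{thm:noeth}
Let $G$ be an affine group scheme over a field $k$, $F$ a dimension preserving fibre functor and $A$ a finitely generated commutative $k[G]$-comodule algebra. Then $F(A)$ is finitely generated, and is left and right noetherian. In particular, this holds for $A_\chi$ for every cotwist $\chi$.
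\end{thm}

\begin{proof}
Choose a nonzero finite-dimensional subcomodule $X$ that generates $A$, and put $V=X\oplus(\det X)^*$. Then $A$ is a quotient of $\Sym V$ as a comodule algebra, so $F(A)$ is a quotient algebra of $F(\Sym V)$. As in the previous proof, we may therefore assume that $G=SL_n$ and $A=\Sym V$.

Take $D$ as in Proposition~\ref{prop:special}, fix a maximal ideal $\fm$, and put $\kappa=D/\fm$. The algebra $\Sym V$ is the quotient of the tensor algebra by the ideal generated by the image of the elementary morphism $\iota:\wedge^2V\to V\ot V$. Let $\CS$ be the graded $D$-algebra with $n$ generators whose quadratic relations are given by the image of the matrix $F(\iota)$. Since $F$ and $F_\fm$ are exact and monoidal,
\[
\CS\ot_Dk\cong F(\Sym V),\qquad \CS\ot_D\kappa\cong F_\fm(\Sym V).
\]
In particular, $F(\Sym V)$ is finitely generated. Both algebras have dimension $\binom{n+d-1}{d}$ in degree $d$.

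By Chevalley's extension theorem, there is a valuation ring $\CO$ with fraction field $k$ that contains $D$ and whose maximal ideal meets $D$ in $\fm$. Let $\kappa'\supseteq\kappa$ be its residue field. Each graded piece $M_d=\CS_d\ot_D\CO$ is a finitely generated $\CO$-module whose generic and closed fibres have the same dimension, so it is free.

Let $I$ be a graded left ideal of $\CS\ot_Dk$. The module $M_d/(I_d\cap M_d)$ is finitely generated and torsion free, hence free. So $I_d\cap M_d$ is a direct summand of $M_d$ of rank $\dim I_d$. The reductions of these summands form a graded left ideal $\bar I$ of $\CS\ot_D\kappa'$ with $\dim\bar I_d=\dim I_d$ for all $d$. It follows that $I\mapsto\bar I$ preserves strict inclusions.

By Corollary~\ref{cor:finite}, $\CS\ot_D\kappa'$ is finite over a finitely generated central subalgebra, and so is noetherian. Hence $F(\Sym V)$ has the ascending chain condition on graded left ideals. As it is nonnegatively graded, passing to leading terms shows that it is left noetherian. The argument for right ideals is the same.
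\end{proof}

\begin{cor}\label{cor:noeth}
Let $G$ be an affine group scheme of finite type over any field, and $\chi$ a cotwist. Then the Galois object ${}_\chi k[G]$ and the Hopf algebra $k[G]^\chi$ are left and right noetherian.
\end{cor}

\begin{proof}
Let $P={}_\chi k[G]$. The first assertion follows from $P\cong F(k[G])$. For the second, $P^{\mathrm{op}}$ is also a Galois object, since $k[G]$ is commutative with bijective antipode. So $P\ot P^{\mathrm{op}}$ is a Galois object for $G\times G$. It is isomorphic to $k[G\times G]$ as a comodule, and hence is dimension preserving. Let $G\times G$ act on $G$ by left and right translation, so that the stabiliser of the identity is the diagonal. Evaluation at the identity gives an algebra isomorphism
\[
(k[G]\ot P\ot P^{\mathrm{op}})^{G\times G}\cong(P\ot P^{\mathrm{op}})^G=L\cong k[G]^\chi,
\]
and Theorem~\ref{thm:noeth} applies to the left hand side.
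\end{proof}

Our two main results can also be put in a form that does not mention groups.

\begin{cor}
Let $L$ be a cotriangular Hopf algebra over an algebraically closed field of characteristic zero. Then $S^2$ is locally unipotent if and only if $\tr(S^2|_C)=\dim C$ for every finite-dimensional subcoalgebra $C$. If this holds and $L$ is finitely generated, then $L$ is noetherian.
\end{cor}

\begin{proof}
Local unipotence clearly implies the trace condition. Conversely, by the main theorem of \cite{EG}, the trace condition implies that $L\cong k[G]^\chi$ as a Hopf algebra for some affine group scheme $G$ and cotwist $\chi$, so Theorem~\ref{thm:unip} applies. The product of two subcoalgebras is the same subspace in $k[G]^\chi$ as in $k[G]$. Hence if $L$ is finitely generated then $G$ is of finite type, and Corollary~\ref{cor:noeth} applies.
\end{proof}

\section{Examples}\label{sec5}

The first two examples show what happens at the limits of our hypotheses, and the third is an application.

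\subsection{Bilinear forms}

Let $k=\mathbb{C}$ and $G=SL_2$. By \cite{Bi}, each $E\in GL_m(k)$ with $m\geq2$ and $\tr(E^TE^{-1})=-2$ defines a fibre functor that sends $V$ to $k^m$ and the invariant symplectic form on $V$ to the bilinear form $E$. Lemma~\ref{lem:U}(1) gives $u(t)=-E^TE^{-1}$. For $m=2$ and $c\in k$, the Jordanian quantum group has
\[
E=\begin{pmatrix}0&1\\-1&c\end{pmatrix},\qquad u(t)=\begin{pmatrix}1&0\\-2c&1\end{pmatrix}.
\]
For $c\neq 0$, its $S^2$ is locally unipotent but is not the identity.

For $m=3$, choose $\lambda$ with $\lambda+\lambda^{-1}=-3$ and take
\[
E=\begin{pmatrix}0&0&1\\0&1&0\\ \lambda&0&0\end{pmatrix},\qquad u(t)=\mathrm{diag}(-\lambda,-1,-\lambda^{-1}).
\]
Here $\tr U_X=\dim X$ still holds for every $X$, and yet $S^2(t_{21})=\lambda t_{21}$. Moreover, $f_d=\dim F(\Sym^dV)$ obeys $f_{d+1}=3f_d-f_{d-1}$, so $F(\Sym V)$ has exponential growth and is not noetherian by \cite{SZ}. Thus Theorems~\ref{thm:unip} and~\ref{thm:noeth} both fail if $F$ is not required to be dimension preserving.

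\subsection{Weyl algebra and quantum torus}

The Weyl algebra $xy-yx=1$ is a cleft Galois object for $\mathbb{G}_a^2$, acting by translations. In characteristic $p$, its centre is $k[x^p,y^p]$ and we can take $K=\alpha_p\times\alpha_p$ in Theorem~\ref{thm:support}. So non-reduced subgroup schemes arise even for smooth $G$.

Similarly, the quantum torus $xy=qyx$ is a cleft Galois object for $\mathbb{G}_m^2$. Over a finite field, $q$ has some finite order $\ell$ and we can take $K=\mu_\ell\times\mu_\ell$. If instead $q$ is transcendental over $\mathbb{F}_p$ then the centre is just $k$. Hence positive characteristic alone is not enough for Proposition~\ref{prop:centre}.

\subsection{Involutive solutions of the Yang-Baxter equation}

Let $k$ be algebraically closed of characteristic zero and $W$ a vector space of dimension $n$. Let $R:W\ot W\to W\ot W$ obey the braid relation and $R^2=\id$, and suppose that $R$ is closed (or skew-invertible). The associated symmetric and exterior algebras are
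\[
\Sym_RW=T(W)/(\mathrm{im}(\id-R)),\qquad \wedge_RW=T(W)/(\mathrm{im}(\id+R)).
\]

\begin{cor}
If $\wedge_RW$ has Hilbert series $(1+z)^n$ then $\Sym_RW$ is left and right noetherian.
\end{cor}

\begin{proof}
Here $R$ is an even Hecke symmetry of rank $n$ with parameter $1$. By \cite{Hai}, the comodules of its associated Hopf algebra form a braided category equivalent to $\Rep GL_n$. So there is a fibre functor $F$ on $\Rep GL_n$ that sends $V$ to $W$ and the flip of $V\ot V$ to $R$. By hypothesis, $F$ preserves the dimensions of the $\wedge^aV$. Together with the inverse of $\wedge^nV$, these generate the Grothendieck ring, so $F$ is dimension preserving. Theorem~\ref{thm:noeth} now applies to $F(\Sym V)=\Sym_RW$.
\end{proof}

For $R$ the linearisation of a nondegenerate involutive set-theoretic solution, this is a theorem of Gateva-Ivanova and Van den Bergh \cite{GV}. The corollary does not require $R$ to permute any basis.

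\end{document}
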